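\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\dvt}{\,d\|V_t\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Hamiltonian stationary Brakke flows and self-similar solutions from special Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
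Lee and Wang joined Hamiltonian stationary self-shrinkers and self-expanders, swept out by a real quadric under a circle action, into eternal Brakke flows without mass loss. We prove that the circle can be replaced by any compact connected subgroup of $U(n)$ that is invariant under conjugation $z\mapsto\bar z$ and not contained in $SU(n)$. The quadric becomes the real locus of an arbitrary central level of the moment map, and no assumption is made on its singularities. More generally, we obtain such a flow from every special Lagrangian cycle that satisfies one necessary first order condition. Finally, we classify the Hamiltonian stationary self-similar solutions in $\C^3$, and show that every properly immersed one is part of an eternal Brakke flow without mass loss.
\end{abstract}

\section{Introduction}

Special Lagrangian submanifolds minimize volume \cite{hl}, and the mean curvature flow is a natural tool for finding them. The flow usually becomes singular, and few Lagrangian solutions are known to pass through a singularity with all of their mass. In this article we produce a large class of such solutions, and we show that in $\C^3$ it accounts for all proper Hamiltonian stationary self-similar solutions.

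We work in $\C^n$ with the Euclidean inner product $\ip{\cdot}{\cdot}$ and the complex structure $J=i$. The angle $\theta$ of a Lagrangian submanifold $L$ is defined modulo $\pi$ by $dz^1\wedge\dots\wedge dz^n|_L=\pm e^{i\theta}{\rm vol}_L$, and the mean curvature vector is $H=J\nabla\theta$. Submanifolds are immersed, and need not be complete, connected or orientable.

\begin{dfn}
$L$ is \emph{Hamiltonian stationary} if $\Delta\theta=0$, and \emph{special Lagrangian} if $\theta$ is locally constant. It is \emph{self-similar} if its position vector satisfies $F^\perp=2cH$ with $c\ne0$. We then call it a \emph{self-shrinker} if $c<0$ and a \emph{self-expander} if $c>0$.
\end{dfn}

Let $\la_j$ be nonzero integers with positive sum. Lee and Wang \cite{lw1,lw2} proved that the Hamiltonian stationary Lagrangians
\begin{equation}\label{lw}
\Big\{(x_1e^{i\la_1s},\dots,x_ne^{i\la_ns}):\ 0\le s<\pi,\ x\in\R^n,\ \sum\la_jx_j^2=-2t\sum\la_j\Big\}
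\end{equation}
form an eternal Brakke flow without mass loss. It has one singular point, modelled on a generalization of the cones of Schoen and Wolfson \cite{sw}.

The smooth part of this construction has been widely extended. Hamiltonian stationary Lagrangians built from several quadrics are due to Mironov \cite{mi}; see also Dong \cite{do}. Yamamoto \cite{ya} moved them by mean curvature through changes of topology. His notion of solution asks for a smooth flow outside a set of measure zero and does not involve Brakke's inequality. Konno \cite{ko} and Ochiai \cite{oc} constructed smooth flows from Joyce's perpendicular symmetries \cite{jo} and from their non-abelian generalization, and Pacini \cite{pa} studied the flow of orbits. Our smooth flows belong to this circle of ideas. The new content of our first theorem is the passage through the singularities.

\begin{thm}\label{thm1}
Let $G\subset U(n)$ be a compact connected group that is invariant under complex conjugation and is not contained in $SU(n)$. Let $\p$ be the space of real symmetric matrices $B$ with $iB$ in the Lie algebra of $G$. Let $K=G\cap O(n)$, and let $C$ be any real symmetric matrix commuting with $G$. Define
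\[
Z_t=\{x\in\R^n:\ \ip{Bx}{x}=\tr(BC)-2t\tr B\ \text{ and }\ Bx\ne0\ \text{ for all }B\in\p\setminus\{0\}\},
\]
and let $V_t$ be the varifold of the immersion $L_t=(G\times Z_t)/K\to\C^n$, $[g,x]\mapsto gx$. Then each $L_t$ is Hamiltonian stationary, and $V_t$, $-\infty<t<\infty$, is an eternal Brakke flow without mass loss. Moreover, equality holds in Brakke's differential inequality at every time. If $C=0$, then $V_t$ is a self-shrinker for $t<0$, a cone for $t=0$, and a self-expander for $t>0$.
\end{thm}

The definitions concerning Brakke flows are in \S\ref{brakke}. The flow \eqref{lw} is the case $G=S^1$, $C=0$, and tori of diagonal matrices give the flows of Mironov's Lagrangians. The condition $Bx\ne0$ only removes the points where the quadrics fail to be transverse. Such points may be non-isolated and may occur at many times, or at all times.

Theorem \ref{thm1} rests on a more general statement, in which $\R^n$ is replaced by a possibly singular special Lagrangian. Write $\B_R=\{|z|<R\}$, and let $M_R$ be the part of a submanifold $M$ that lies in $\B_R$.

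\begin{dfn}\label{negl}
$M$ has \emph{negligible boundary} if, for every $R$, the volume of $M_R$ is finite and there are $\eta_j\in C_0^\infty(M)$ with $0\le\eta_j\le1$, $\eta_j\to1$ on $M_R$, and $\int_{M_R}|\nabla\eta_j|\to0$.
\end{dfn}

This holds for proper immersions, for cones over compact manifolds when $n\ge2$, and for the regular part of every special Lagrangian integral cycle (Remark \ref{cycles}).

\begin{thm}\label{thm2}
Let $A$ be a Hermitian matrix with rational eigenvalues and trace $1$, let $T$ be a period of $e^{isA}$, and put $u(z)=u(0)-\frac12\ip{Az}{z}$. Let $M$ be a special Lagrangian with negligible boundary, on which the gradient $\nabla u$ of $u|_M$ satisfies
\begin{equation}\label{cond}
\ip{iAz}{\nabla u}=0.
\end{equation}
Then the immersions
\[
V_t=\{e^{isA}z:\ 0\le s<T,\ z\in M,\ u(z)=t,\ \nabla u(z)\neq0\}
\]
are Hamiltonian stationary and form an eternal Brakke flow without mass loss. If $M$ is a cone and $u(0)=0$, then $V_t$ is a self-shrinker for $t<0$, a cone for $t=0$, and a self-expander for $t>0$.

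Conversely, every smooth mean curvature flow of Hamiltonian stationary Lagrangians that is invariant under $e^{isA}$ arises locally in this way from a special Lagrangian satisfying \eqref{cond}.
\end{thm}

One would like to assume no symmetry at all. Castro and Lerma \cite{cl} classified the Hamiltonian stationary self-similar solutions in $\C^2$; see also \cite[Theorem 2.5]{ll}. In higher dimension, Joyce, Lee and Tsui \cite{jlt} identified those that occur within their ansatz. We settle the case of $\C^3$.

\begin{thm}\label{thm3}
Let $F:L\to\C^3$ be a connected Hamiltonian stationary Lagrangian immersion with $F^\perp=2cH$, $c\ne0$ and $H\not\equiv0$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $|F|^2=-6c$, and $L$ is locally swept out by a minimal Legendrian surface of this sphere under multiplication by $e^{is}$.
\item[\rm(ii)] There is a space $\p$ of real diagonal matrices, of dimension $1$ or $2$ and not all trace-free, such that after a unitary transformation an open subset of $L$ is an open subset of $\{e^{iB}x: B\in\p,\ x\in Z_c\}$. Here $Z_c$ is defined as in Theorem \ref{thm1} with $C=0$.
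\end{enumerate}
If $F$ is proper, then $F(L)$ is the image of a connected component of the slice $t=c$ of an eternal Brakke flow without mass loss. This flow is given by Theorem \ref{thm2} in case {\rm(i)}, and by Theorem \ref{thm1} with $G$ a torus in case {\rm(ii)}.
\end{thm}

Self-similar solutions are real analytic, so the open subset in (ii) determines $L$. We do not know whether every proper Hamiltonian stationary self-similar solution in $\C^n$, $n\ge4$, with $H\not\equiv0$ comes from Theorem \ref{thm2}.

The idea behind the proofs is that each level set of $\theta$ sweeps out a special Lagrangian $M$ as it moves, and that the time is a solution of $\Delta u=-1$ on $M$. Brakke's identity then becomes the divergence theorem on $M$. A similar transform for geodesics of positive Lagrangians is due to Solomon and Yuval \cite{sy}, and the arrival time was used to prove Brakke's equality for mean convex hypersurfaces by Metzger and Schulze \cite{ms}.

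The examples and their geometry are described in \S2. Theorems \ref{thm1} and \ref{thm2} are proved in \S3, and Theorem \ref{thm3} in \S4.

\section{Hamiltonian Stationary Examples}

\subsection{The constructions}\label{constr}

Let $A$, $u$ and $M$ be as in Theorem \ref{thm2}, and denote the Euclidean gradient by $D$. The Killing field $X=iAz$ satisfies $Du=JX$. Along $M$ we therefore have
\[
X=W-J\nabla u,
\]
with $W$ tangent to $M$. An orthonormal basis of $T_zM$ is a unitary basis of $\C^n$, and $M$ is minimal. Hence
\begin{equation}\label{poisson}
\Delta u=-\tr A=-1,\qquad \dv W=0.
\end{equation}
Condition \eqref{cond} says that $W$ is tangent to the hypersurfaces
\[
\Sigma_t=\{z\in M: u(z)=t,\ \nabla u(z)\ne0\},
\]
whose volume element we denote by $dS_t$.

Map $L_t=\Sigma_t\times\R/T\mathbb Z$ to $\C^n$ by $(z,s)\mapsto e^{isA}z$. The vector $\partial_s-W$ is sent to $-e^{isA}J\nabla u$. So the map is an immersion with tangent space $e^{isA}(T\Sigma_t\oplus\R J\nabla u)$. This space is Lagrangian, and its angle is $s$ plus a locally constant function. It follows that
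\begin{equation}\label{basic}
\nabla^L\theta=\frac{\partial_s-W}{|\nabla u|^2},\qquad H=e^{isA}\frac{\nabla u}{|\nabla u|^2},\qquad d\|V_t\|=|\nabla u|\,dS_t\,ds .
\end{equation}
The field $W$ preserves $u$ and the volume of $M$, so it preserves the measure $dS_t/|\nabla u|$. By \eqref{basic} this is the equation $\Delta^L\theta=0$. If $M$ is a cone and $u(0)=0$, then $z$ is tangent to $M$ and $\ip{z}{\nabla u}=2u$. This gives $F^\perp=2tH$, and $V_0$ is a cone.

Conversely, consider a smooth flow of Hamiltonian stationary Lagrangians $L_t$, parametrized with velocity $H$, to which $X$ is tangent. Then $d\theta(X)=\tr A=1$, so $H\neq0$. Since $\partial_t\theta=\Delta\theta=0$, a level set $\Sigma$ of $\theta$ sweeps out a submanifold $M$ with tangent space $T\Sigma\oplus\R H$. It is Lagrangian with the constant angle $\theta+\pi/2$. The vector $Du=JX$ is normal to $L_t$, and $\partial_tu=\ip{JX}{J\nabla\theta}=1$. Thus $u=t$ for a suitable choice of $u(0)$. Finally, $\nabla u$ is a multiple of $H$ and so is orthogonal to $X$. We have proved:

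\begin{pro}\label{smooth}
The immersions $V_t$ of Theorem \ref{thm2} are Hamiltonian stationary and satisfy \eqref{basic}. The self-similarity statement and the converse statement of that theorem hold.
\end{pro}

We next put the data of Theorem \ref{thm1} in this form. The Lie algebra of $G$ is $\g=\mathfrak k\oplus i\p$, where $\mathfrak k$ is the Lie algebra of $K$. Let $k=\dim\p$. The set $Z_t$ is a $K$-invariant submanifold of $\R^n$ of codimension $k$, with normal space $\p x$. Thus $L_t$ is immersed, its tangent space at $[g,x]$ is $g(T_xZ_t\oplus i\p x)$, and it is Lagrangian with angle $\arg\det g+k\pi/2$.

The same holds for the identity component $G_0$ of $G\cap SU(n)$. Here $\p$ is replaced by its trace-free part $\p_0$ and $K$ by $K_0=G_0\cap O(n)$, and the corresponding set $Z^0$ does not depend on $t$. We obtain a special Lagrangian
\[
M=(G_0\times Z^0)/K_0 .
\]

Let $\mathfrak z$ be the center of $\g$. The trace vanishes on $[\g,\g]$ and on $\mathfrak k$, so it does not vanish on $\mathfrak z\cap i\p$. This space is the Lie algebra of the compact group of central elements with $\bar g=g^{-1}$, so it is spanned by generators of circles. Hence there is $A\in\p$ that commutes with $G$ and has rational eigenvalues and trace $1$. Put $u=\frac12\tr(AC)-\frac12\ip{Az}{z}$, which is $G$-invariant.

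For $x\in Z^0$ there is a unique $B(x)\in A+\p_0$ with $B(x)x\perp\p_0x$, and
\begin{equation}\label{gradu}
\nabla u=-B(x)x .
\end{equation}
This vector is real and $iAx$ is imaginary, so \eqref{cond} holds. It is nonzero exactly when $x\in Z_{u(x)}$. Thus $\Sigma_t=(G_0\times Z_t)/K_0$. The homomorphism $(s,g)\mapsto e^{isA}g$ from $\R/T\mathbb Z\times G_0$ onto $G$ has finite kernel, and $K_0$ has finite index in $K$. So $\Sigma_t\times\R/T\mathbb Z$ covers $(G\times Z_t)/K$ with a finite degree independent of $t$. If $C=0$, then $M$ is a cone and $u(0)=0$. In conclusion:

\begin{pro}\label{reduce}
Up to a constant multiplicity, the varifolds of Theorem \ref{thm1} are those obtained from $M$, $A$ and $u$ by the construction of Theorem \ref{thm2}.
\end{pro}

\subsection{The geometry of the examples}

We now estimate the examples of Theorem \ref{thm1} near their singular points. A $k$-plane meets $Z_t$ transversally in at most $2^k$ points, by B\'ezout's theorem. Crofton's formula then gives
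\begin{equation}\label{crofton}
\mathcal H^{n-k}(Z_t\cap\B_R)\le C_R\qquad\text{for all }t.
\end{equation}

Let $B_1,\dots,B_k$ be a basis of $\p$ that is orthonormal for $\tr(BB')$, and put $m(x)=|B_1x\wedge\dots\wedge B_kx|$. This function is $K$-invariant and locally Lipschitz on $\R^n$. It is positive on $Z_t$ and zero on $\overline{Z_t}\setminus Z_t$. The volume element of $L_t$ is a constant multiple of $m\,d\mathcal H^{n-k}\,dg$.

Fix a smooth function $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\eta_j$ be the product of $\chi(jm)$ with a radial cutoff function equal to $1$ on $\B_R$. It has compact support in $L_t$, and
\[
\int_{L_t\cap\B_R}|\nabla^L\eta_j|\le C\,\mathcal H^{n-k}\big(Z_t\cap\B_R\cap\{m\le2/j\}\big)\longrightarrow0 .
\]
So every $L_t$ has negligible boundary. The same argument for $G_0$ shows that $M$ has negligible boundary. The volume element of $\Sigma_t$ has the same form, with $m$ computed from $\p_0$. Hence \eqref{crofton} also bounds the volume of $\Sigma_t\cap M_R$.

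The remaining estimate concerns the matrix $B(x)$. It solves a linear system that degenerates at the singular points, but it stays bounded for the following general reason.

\begin{lem}\label{mult}
Let a compact group $G$ act on a symplectic manifold with equivariant moment map $\mu$, and write $\mu^\xi=\ip\mu\xi$. Let $\gamma$ be an invariant metric on the cotangent bundle and $Y$ an invariant vector field. At the points of $\mu^{-1}(0)$, the system
\begin{equation}\label{system}
\gamma(d\mu^\xi,d\mu^\eta)=d\mu^\eta(Y)\qquad\text{for all }\eta\in\g
\end{equation}
has solutions $\xi\in\g$ that are bounded on compact subsets of $\mu^{-1}(0)$. The bound is uniform when $\gamma$, $\gamma^{-1}$ and $Y$ are uniformly bounded in $C^1$.
\end{lem}

\begin{proof}
We prove the uniform bound near a point $z\in\mu^{-1}(0)$ by induction on the dimension of its stabilizer $\Gamma$. Write $\g=\mathfrak h\oplus\m$, where $\mathfrak h$ is the Lie algebra of $\Gamma$ and $\m$ is $\Gamma$-invariant. We use the normal form of Marle and Guillemin--Sternberg \cite[Proposition 2.5]{sl}. It identifies a neighborhood of $Gz$ with a neighborhood of the zero section in $G\times_\Gamma(\m^*\times E)$, in such a way that
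\[
\mu([g,\nu,w])={\rm Ad}^*_g(\nu+\mu_\Gamma(w)).
\]
Here $E$ is a symplectic representation of $\Gamma$, and $\mu_\Gamma$ is its homogeneous quadratic moment map. By equivariance we need only consider the points $[1,0,w]$ with $\mu_\Gamma(w)=0$. There $d\mu^\xi=d\nu^{\xi_\m}+d\mu_\Gamma^{\xi_{\mathfrak h}}$.

Let $\pi$ be the projection of covectors onto the orthogonal complement of the $d\nu^\eta$. For $\al,\beta\in E^*$ put $\gamma_1(\al,\beta)=\gamma(\pi\al,\pi\beta)$ and $\al(Y_1)=(\pi\al)(Y)$. These are $\Gamma$-invariant data near $0\in E$, with uniform $C^1$ bounds. Suppose that $\xi_{\mathfrak h}$ solves \eqref{system} for $(\mu_\Gamma,\gamma_1,Y_1)$. The equations with $\eta\in\m$ form a uniformly invertible system for $\xi_\m$. Once they are solved, the equations with $\eta\in\mathfrak h$ hold by the definition of $\pi$. So it is enough to bound $\xi_{\mathfrak h}$.

Write $E=E_0\oplus E'$, where $E_0$ is the fixed space of the identity component $\Gamma^0$ and $E'$ is its symplectic complement. Then $\mu_\Gamma(w_0,w')$ depends only on $w'$. The system involves only the restriction $\gamma'$ of $\gamma_1$ to $E'^*$ and the $E'$-component $Y'$ of $Y_1$. By invariance, $Y'(w_0,0)=0$. If $w'=0$ we take $\xi_{\mathfrak h}=0$; this covers the case $\dim\Gamma=0$.

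Otherwise write $w'=rw''$ with $|w''|=1$. By homogeneity, the system at $w$ is the system at $w''$ for the data $\gamma'(w_0,r\,\cdot)$ and $r^{-1}Y'(w_0,r\,\cdot)$. These are $\Gamma^0$-invariant and bounded in $C^1$, uniformly for small $w_0$ and $r$. Unit vectors of $E'$ have stabilizers of dimension less than $\dim\Gamma$. The induction hypothesis and the compactness of the unit sphere complete the proof.
\end{proof}

Apply the lemma to $G_0$ acting on $\C^n$, with $Y=Az$ and
\[
\mu^{i\Xi}(z)=\tfrac12\big(\ip{\Xi z}{z}-\tr(\Xi C)\big),\qquad \Xi\in\p_0\oplus i\mathfrak k .
\]
The closure of $Z^0$ lies in $\mu^{-1}(0)$. At $x\in Z^0$, the system says that $\Xi x$ is the orthogonal projection of $Ax$ to $\p_0x\oplus i\mathfrak kx$. So the real part of $\Xi$ is $A-B(x)$, and $B(x)$ is bounded on bounded subsets of $Z^0$.

The derivatives of $B(x)$ lie in $\p_0$, and $\p_0x\perp B(x)x$. Therefore \eqref{gradu} gives $\ip{\nabla u}{\nabla|\nabla u|^2}=-2\ip{B(x)\nabla u}{\nabla u}$. The results of this subsection are collected below.

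\begin{pro}\label{geom}
In the setting of Theorem \ref{thm1}, $M$ and all the $L_t$ have negligible boundary. For each $R$ there is $\Lambda>0$ such that
\begin{equation}\label{tame}
{\rm vol}(\Sigma_t\cap M_R)\le\Lambda\ \text{ for all }t,\qquad
\big|\ip{\nabla u}{\nabla|\nabla u|^2}\big|\le\Lambda|\nabla u|^2\ \text{ on }M_R .
\end{equation}
\end{pro}

\begin{rem}
Take integers $\la_1>\dots>\la_{n-1}>0>\la_n$ with sum zero, and let $\p$ be spanned by $I$ and ${\rm diag}(\la_j)$. For a suitable $C$, the equations of $Z_t$ are $|x|^2=-2nt$ and $\sum\la_jx_j^2=1$. The singular times are $t_j=-1/(2n\la_j)$, $j<n$, and $Z_t\cong S^{j-1}\times S^{n-j-1}$ for $t_{j+1}<t<t_j$. So a compact Lagrangian passes through $n-2$ singular times without mass loss before it disappears at $t_1$.
\end{rem}

\begin{rem}
Let $U(l)$ act by $(P,Q)\mapsto(gP,\bar gQ)$ on pairs of matrices of sizes $l\times p$ and $l\times q$, where $p>q\ge l$. With $C=0$ the equations are
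\[
PP^T-QQ^T=-2(p-q)tI .
\]
For $t<0$, $Z_t$ is the product of $\R^{lq}$ with the Stiefel manifold of $l$-frames in $\R^p$. For $t>0$ the roles of $p$ and $q$ are exchanged. The shrinker and the expander are smooth and proper. The points removed from the cone are those where $(P,Q)$ has rank less than $l$, and they are not isolated if $l\ge2$.
\end{rem}

\begin{rem}\label{cycles}
A special Lagrangian integral current without boundary is area minimizing. By Almgren's theorem \cite{al}, it is smooth outside a closed set of Hausdorff dimension at most $n-2$. The part of this set in $\overline{\B}_{2R}$ can be covered by finitely many balls with $\sum r_i^{n-1}<1/j$, and the mass in a ball of radius $r$ is at most $Cr^n$. Cutting off in these balls shows that the regular part, counted with multiplicity, has negligible boundary.

For instance, let $M$ be any product of conical special Lagrangian cycles, and let $A$ act as a scalar on each factor. Then $W=0$, so Theorem \ref{thm2} applies.
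\end{rem}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Brakke flow}\label{brakke}

\begin{dfn}
Integral varifolds $V_t$, $t\in\R$, form an \emph{eternal Brakke flow without mass loss} if the following hold. For almost every $t$, $V_t$ has a generalized mean curvature vector $h=h(V_t)$, and $|h|^2$ is locally integrable in space-time. For all $a<b$ and all $\phi\in C^1_0(\C^n\times\R)$,
\begin{equation}\label{integral}
\|V_b\|(\phi(\cdot,b))-\|V_a\|(\phi(\cdot,a))=\int_a^b\!\!\int\big(\partial_t\phi+D\phi\cdot h-\phi|h|^2\big)\dvt\,dt .
\end{equation}
\end{dfn}

This is a Brakke flow with equality in the sense of \cite{ms}. In particular the measures $\|V_t\|$ are continuous in $t$. Brakke's differential inequality \cite{br} reads
\begin{equation}\label{diff}
\limsup_{t'\to t}\frac{\|V_{t'}\|(\phi)-\|V_t\|(\phi)}{t'-t}\le\int\big(D\phi\cdot h-\phi|h|^2\big)\dvt
\end{equation}
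for $0\le\phi\in C^1_0(\C^n)$, where the value $-\infty$ is allowed. In \cite{lw2}, absence of mass loss means equality in \eqref{diff} at every $t$. We prove \eqref{integral} for both theorems. For Theorem \ref{thm1} we also prove equality in \eqref{diff} at every $t$.

Two smooth sheets have the same mean curvature almost everywhere on their intersection. So all integrals can be computed on $L_t$.

\subsection{The integral identity}

Let $M$ and $u$ be as in Theorem \ref{thm2}. Since $\Delta u=-1$, the critical set of $u$ is locally contained in a hypersurface of $M$, and so it has measure zero.

\begin{lem}\label{green}
For every $t$ and $R$ we have $\int_{\Sigma_t\cap M_R}|\nabla u|\,dS_t<\infty$. Let $f$ be a $C^1$ function near $\{a\le u\le b\}\subset M$ that vanishes outside some $M_R$. If $f$ and $\ip{\nabla f}{\nabla u}$ are bounded on $\{a\le u\le b\}$, then
\begin{equation}\label{divthm}
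\int_{\Sigma_b}f|\nabla u|\,dS_b-\int_{\Sigma_a}f|\nabla u|\,dS_a=\int_{\{a<u<b\}}\big(\ip{\nabla f}{\nabla u}-f\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\zeta_j=\eta_j\,\chi(|\nabla u|/\ep_j)$, with $\eta_j$ as in Definition \ref{negl}. On the compact support of $\eta_j$, the function $|\nabla u|\,|\nabla\chi(|\nabla u|/\ep)|$ is bounded independently of $\ep$. It vanishes outside $\{\ep\le|\nabla u|\le2\ep\}$. So we can choose $\ep_j\to0$ with $\int_{M_R}|\nabla u||\nabla\zeta_j|\to0$.

The field $f\zeta_j\nabla u$ has compact support in $\{\nabla u\ne0\}$. The divergence theorem and \eqref{poisson} give \eqref{divthm} for $f\zeta_j$. First take for $f$ an ambient cutoff function, and take $b$ larger than the supremum of $u$ on its support. Fatou's lemma gives the first assertion. For general $f$, \eqref{divthm} now follows by dominated convergence.
\end{proof}

By \eqref{basic} and the lemma, each $V_t$ is an integral varifold. The coarea formula gives
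\[
\int_\R\int_{\B_R}|H|^2\dvt\,dt=T\,{\rm vol}(M_R)<\infty .
\]

We check that $H$ is the generalized mean curvature for almost every $t$. Regard $\eta_j$ as a function on $L_t$ that does not depend on $s$. It has compact support when $t$ is a regular value of $u$, which is the case for almost every $t$. For a vector field $Y\in C^1_0(\B_R)$ we then have
\begin{equation}\label{firstvar}
\int_{L_t}\eta_j\,(\dv_{L_t}Y+Y\cdot H)=-\int_{L_t}Y\cdot\nabla^L\eta_j .
\end{equation}
The vector $(\partial_s-W)/|\nabla u|$ is a unit normal of $\Sigma_t$ in $L_t$. Hence $|\nabla u||\nabla^L\eta_j|\le(|\nabla u|+|W|)|\nabla\eta_j|$, and
\[
\int_\R\int_{L_t\cap\B_R}|\nabla^L\eta_j|\,dt\le C\int_{M_R}|\nabla\eta_j|\longrightarrow0 .
\]
Along a subsequence, the right side of \eqref{firstvar} thus tends to zero for almost every $t$ and all $Y$. So $h(V_t)=H$ for almost every $t$.

Given $\phi\in C_0^1(\C^n\times\R)$, put $f(z)=\int_0^T\phi(e^{isA}z,u(z))\,ds$. By \eqref{basic},
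\begin{gather*}
\|V_t\|(\phi(\cdot,t))=\int_{\Sigma_t}f|\nabla u|\,dS_t,\\
\int\big(\partial_t\phi+D\phi\cdot H-\phi|H|^2\big)\dvt=\int_{\Sigma_t}\frac{\ip{\nabla f}{\nabla u}-f}{|\nabla u|}\,dS_t .
\end{gather*}
By the coarea formula, \eqref{integral} is exactly \eqref{divthm}. Together with Proposition \ref{smooth}, this proves Theorem \ref{thm2}.

\subsection{Completion of the proof}

By Propositions \ref{reduce} and \ref{geom}, Theorem \ref{thm2} gives all of Theorem \ref{thm1} except the equality in \eqref{diff}. After adding a constant to $u$, it suffices to prove that equality at $t=0$. We work with $L_t=\Sigma_t\times\R/T\mathbb Z$.

By \eqref{basic} and \eqref{tame}, $\int_{\B_R}|H|\dvt\le T\Lambda$ for all $t$. Since every $L_t$ has negligible boundary, \eqref{firstvar} shows that $h(V_t)=H$ for every $t$. Fix $0\le\phi\in C^1_0(\B_R)$, and put
\[
\psi(z)=\int_0^T\phi(e^{isA}z)\,ds,\qquad \beta(t)=\int D\phi\cdot h\dvt,\qquad \rho(t)=\int_{\Sigma_t}\frac{\psi}{|\nabla u|}\,dS_t .
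\]
Then $\rho(t)=\int\phi|h|^2\dvt$, and \eqref{integral} gives
\begin{equation}\label{quot}
\frac{\|V_\ep\|(\phi)-\|V_0\|(\phi)}{\ep}=\frac1\ep\int_0^\ep(\beta-\rho)\,dt .
\end{equation}

The integral over $\Sigma_t$ of a continuous function with compact support in $\{\nabla u\neq0\}$ is continuous in $t$. This has two consequences. First, $\rho$ is lower semicontinuous. Second, since the measures $\|V_t\|$ are continuous in $t$, no mass escapes from the regular part, and $V_t$ is continuous as a varifold. So $\int Y\cdot h\dvt=-\int\dv_{L_t}Y\dvt$ is continuous in $t$ for $Y\in C^1_0$. The uniform $L^1$ bound on $h$ extends this to $Y=D\phi$. Thus $\beta$ is continuous.

It follows from \eqref{quot} that \eqref{diff} holds, with equality if $\rho(0)=\infty$. Assume that $\rho(0)<\infty$. It remains to prove
\begin{equation}\label{noconc}
\limsup_{\ep\to0^+}\frac1\ep\int_0^\ep\rho\,dt\le\rho(0).
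\end{equation}

Take $\Lambda$ as in \eqref{tame} for the radius $2R$, and put
\[
w=|\nabla u|^2+\Lambda u\qquad\text{on }\{u\ge0\}.
\]
Then $\ip{\nabla w}{\nabla u}\ge0$ on $M_{2R}$, and $|\nabla u|\le w^{1/2}$. Let $\al\in\{\frac12,1\}$ and $0\le\zeta\in C^1_0(\B_{2R})$. Apply Lemma \ref{green} to $f=\zeta(w+\delta)^{-\al}$ and let $\delta\to0^+$. For $t>0$ we obtain
\begin{equation}\label{mono}
\int_{\Sigma_t}\frac{\zeta|\nabla u|}{w^\al}\,dS_t+\int_{\{0<u<t\}}\frac{\zeta}{w^\al}\le\int_{\Sigma_0}\zeta|\nabla u|^{1-2\al}\,dS_0+\int_{\{0<u<t\}}|\nabla\zeta|\,w^{\frac12-\al}.
\end{equation}
For $\al=\frac12$ the right side is finite by \eqref{tame}. So $w^{-1/2}$ is integrable on $M_R\cap\{0<u<1\}$.

Now take $\al=1$ and $\zeta=\psi$. The right side of \eqref{mono} is $\rho(0)+o(1)$ as $t\to0^+$. In particular $\psi/w$ is integrable on $\{0<u<1\}$. Since $\psi=\psi|\nabla u|^2/w+\Lambda u\psi/w$, the coarea formula gives
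\[
\frac1\ep\int_0^\ep\rho\,dt=\frac1\ep\int_{\{0<u<\ep\}}\psi\le\frac1\ep\int_0^\ep\!\!\int_{\Sigma_t}\frac{\psi|\nabla u|}{w}\,dS_t\,dt+\Lambda\int_{\{0<u<\ep\}}\frac\psi w .
\]
The first term on the right is at most $\rho(0)+o(1)$, and the second tends to zero. This proves \eqref{noconc}, and with it Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}

In this section $\nabla$ is the gradient on $L$. The self-similar equation is an analytic elliptic system, so $L$ is real analytic. It gives $(JF)^\top=-2c\nabla\theta$. Taking the divergence, we find
\[
-2c\Delta\theta=\ip{H}{JF}=\ip{\nabla\theta}{F^\top}.
\]
So $F^\top$ is orthogonal to $\nabla\theta$.

Suppose that $F^\top=0$ on an open set. Then $|F|$ is constant on $L$, and $JF=-2c\nabla\theta$ is tangent to $L$. Multiplication by $e^{is}$ adds $3s$ to the angle, so $3=d\theta(JF)=-|F|^2/2c$. A level surface $\Sigma$ of $\theta$ is orthogonal to $F$ and $JF$. The cone over it has tangent space $T\Sigma\oplus\R F$ and constant angle. Hence $\Sigma$ is minimal Legendrian, and we are in case (i).

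Otherwise we work on a small open set where $F^\top\ne0$ and $H\ne0$.

\subsection{The structure equations}

Take an orthonormal frame $E_1=F^\top/|F^\top|$, $E_2$, $E_3=\nabla\theta/|\nabla\theta|$, with dual forms $\omega^j$. Then $F=\xi E_1+\eta JE_3$, where $\xi=|F^\top|$ and $\eta=2c|\nabla\theta|$. With $r=|F|$, the vectors
\[
e_0=F/r,\qquad e_1=(\eta E_1-\xi JE_3)/r,\qquad e_2=E_2
\]
form a unitary frame with determinant $\pm ie^{i\theta}$. Write $de_j=\sum_l\Omega_{jl}e_l$, and put
\[
\si^1=\frac{\eta\,\omega^1}{r^2},\quad \si^2=\frac{\omega^2}{r},\quad \si^3=\frac{\xi\,\omega^3}{r^2},\qquad f=-\frac{c}{r^2},\quad v=\frac{2c\,\xi}{\eta r^2}>0 .
\]
Differentiating $e_0=F/r$ and $r$ gives
\[
df=v\si^1,\quad d\theta=\si^3/v,\quad \Omega_{00}=2if\,d\theta,\quad \Omega_{01}=\si^1+i\si^3,\quad \Omega_{02}=\si^2 .
\]
Define real forms by $\Omega_{jj}=\Omega_{00}+i\al_{jj}$ for $j=1,2$, and $\Omega_{12}=\gamma+i\al_{12}$. Since $\tr\Omega=i\,d\theta$,
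\begin{equation}\label{trace}
\al_{11}+\al_{22}=S\si^3,\qquad S=(1-6f)/v .
\end{equation}
With $\si^{jl}=\si^j\wedge\si^l$, the equations $d\Omega_{jl}=\sum_m\Omega_{jm}\wedge\Omega_{ml}$ give
\begin{equation}\label{mc1}
\begin{aligned}
d\si^1&=-\si^3\wedge\al_{11}-\si^2\wedge\gamma, & d\si^3&=\si^1\wedge\al_{11}+\si^2\wedge\al_{12},\\
d\si^2&=\si^1\wedge\gamma-\si^3\wedge\al_{12}, & 0&=\si^1\wedge\al_{12}+\si^2\wedge\al_{22}+\si^3\wedge\gamma,
\end{aligned}
\end{equation}
and
\begin{equation}\label{mc2}
\begin{aligned}
d\al_{11}&=2\gamma\wedge\al_{12}-4\si^{13},\\
d\al_{12}&=(\al_{11}-\al_{22})\wedge\gamma-\si^{23},\\
d\gamma&=-(\al_{11}-\al_{22})\wedge\al_{12}-\si^{12}.
\end{aligned}
\end{equation}

Write $d\log v=P\si^1+Y\si^2+a\si^3$. The forms $v\si^1$ and $\si^3/v$ are closed. Comparing this with \eqref{trace} and \eqref{mc1}, we find functions $b$ and $R$, with $P+R=S$, such that
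\begin{equation}\label{forms}
\begin{aligned}
\al_{11}&=a\si^1+b\si^2+P\si^3, & \al_{12}&=b\si^1-a\si^2+Y\si^3,\\
\al_{22}&=-a\si^1-b\si^2+R\si^3, & \gamma&=Y\si^1+R\si^2+b\si^3 .
\end{aligned}
\end{equation}
Therefore
\[
d\si^1=Y\si^{12}+a\si^{13},\quad d\si^2=R\si^{12}+2b\si^{13}-a\si^{23},\quad d\si^3=P\si^{13}+Y\si^{23}.
\]

Let $\partial_j$ be the frame dual to $\si^j$. On a function, a subscript $j$ will denote the derivative along $\partial_j$. From \eqref{trace},
\begin{equation}\label{dS}
S_1=-6-SP,\qquad S_2=-SY,\qquad S_3=-Sa .
\end{equation}
The components of $d\al_{11}$ and $d\al_{12}$ in \eqref{mc2} are
\begin{equation}\label{real1}
\begin{aligned}
b_1-a_2&=-3(aY+bR), & a_1+b_2&=3(bY-aR),\\
P_1-a_3&=2Y^2-a^2-4b^2-P^2-4, & Y_1-b_3&=3ab+(R-2P)Y,\\
P_2-b_3&=3ab+(2R-P)Y, & Y_2+a_3&=2b^2-a^2-Y^2+R^2-PR-1 .
\end{aligned}
\end{equation}
The $\si^{23}$ component of $d\gamma$ and two components of $d(d\log v)=0$ are
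\begin{equation}\label{real2}
b_2-R_3=(2R-P)a-3bY,\qquad P_3-a_1=2aP+2bY,\qquad Y_3=a_2 .
\end{equation}

These equations give $P_3+R_3=8bY+3aP-5aR$. Comparison with \eqref{dS} yields the constraint $a(P-R)+2bY=0$. In terms of
\[
q=a+ib,\qquad p=\tfrac12(P-R)+iY,
\]
the constraint and \eqref{dS}--\eqref{real2} give
\begin{align}
{\rm Re}(\bar qp)&=0,\qquad p_3=iq_2,\label{cA}\\
q_1-iq_2&=(3\bar p-\tfrac32S)\,q,\label{cB}\\
p_1-ip_2&=|p|^2-2|q|^2-2-\tfrac32Sp,\label{cC}\\
ip_2-q_3&=\tfrac32(q^2-p^2)-\tfrac12(|p|^2+|q|^2)+Sp+1 .\label{cD}
\end{align}

\begin{pro}\label{azero}
The function $a$ vanishes identically.
\end{pro}

\begin{proof}
Suppose that $a\ne0$ on an open set. By \eqref{dS}, $S$ does not vanish on any open set, so we may assume that $S\ne0$ as well. By \eqref{cA}, $p=i\la q$ with $\la$ real. Thus $Y=\la a$ and $R=\frac12S+\la b$. Put
\begin{gather*}
q=e^{\ell+i\varphi},\qquad k=|q|^{-2},\qquad N=1+\la^2,\qquad \Gamma=N+k,\\
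\beta=kb,\qquad \ep=(\la S-\beta)/N,
\end{gather*}
and let a dot denote the derivative along $\partial_2-\la\partial_3$. After division by $q$, equations \eqref{cA}--\eqref{cD} give in turn
\begin{gather*}
\dot\ell=\la_3,\quad\dot\varphi=0;\qquad \ell_1+\varphi_2=-3\la b-\tfrac32S;\qquad \la_1=2b\Gamma,\quad\la_2=-2a\Gamma;\\
\ell_3+\la\ell_2=a\Gamma,\quad \varphi_3+\la\varphi_2=-N(2b+\ep).
\end{gather*}
Hence
\begin{equation}\label{solved}
\varphi_3=-2b-\ep,\quad \varphi_2=\la\varphi_3,\quad \ell_1=\la(\ep-b)-\tfrac32S,\quad N\ell_2=\la_3+\la a\Gamma,
\end{equation}
and
\begin{equation}\label{dots}
\dot S=0,\quad \dot b=\la_3b,\quad \dot k=-2\la_3k,\quad\dot\beta=-\la_3\beta,\quad\dot\la=-2a\Gamma-\la\la_3 .
\end{equation}

The $\si^{23}$ component of $d(d\varphi)=0$ is $(\varphi_3)_2=(\la\varphi_3)_3$. By \eqref{solved} and \eqref{dots}, this says that $\dot\ep=\la_3\ep$. Differentiating $N\ep=\la S-\beta$ now gives
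\begin{equation}\label{int1}
\la_3\ep=a\Gamma(2\la\ep-S).
\end{equation}
Since $aS\ne0$, it follows that $\ep\ne0$. If $b$ vanished on an open set, then $\varphi$ would be constant there and \eqref{solved} would give $\ep=0$. So we may assume that $\beta\ne0$.

The $\si^{12}$ component of $d(d\la)=0$ is $(\la_2)_1-(\la_1)_2+Y\la_1+R\la_2=0$. Since $a_1+b_2=3(bY-aR)=-\frac32aS$, this reads $a\Gamma_1+b\Gamma_2=aS\Gamma$. As $a\la_1+b\la_2=0$, we get
\[
2k(a\ell_1+b\ell_2)+aS\Gamma=0 .
\]
By \eqref{solved} and \eqref{int1}, $N\ep\ell_2=a\Gamma(3\la\ep-S)$. Multiplying the last display by $N\ep/a$, we obtain
\begin{equation}\label{int2}
N\ep\,(2k\la\ep-2\la\beta-3kS+S\Gamma)+2\beta\Gamma(3\la\ep-S)=0 .
\end{equation}

Consider an integral curve of $\partial_2-\la\partial_3$. Along it, the quantities $S$, $\kappa=\beta\ep$ and $\kappa'=k/\beta^2$ are nonzero constants. The point $(\la,\beta)$ is not constant, by \eqref{dots} and $a\Gamma\neq0$. By the definition of $\ep$, it moves on the conic
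\[
\beta^2-S\la\beta+\kappa(1+\la^2)=0 .
\]
With $\ep=\kappa/\beta$ and $k=\kappa'\beta^2$, the left side of \eqref{int2} becomes a polynomial in $\la$, $\beta$ and $1/\beta$. It vanishes at infinitely many points of the conic, and hence on a complex irreducible component. The equation of the conic is monic in $\beta$, so this component contains a point with $\la=0$. At that point $\beta^2=-\kappa\ne0$, $\ep=-\beta$, $N=1$ and $\Gamma=1+k$. The left side of \eqref{int2} is then $-3\beta S\ne0$, which is a contradiction.
\end{proof}

\subsection{Completion of the proof}

After shrinking the open set, there are two cases.

\emph{The case $b\equiv0$.} On a level surface of $\theta$ the matrix $\Omega$ is real, by \eqref{forms}. So the real span $\Pi_\theta$ of $e_0,e_1,e_2$ depends only on $\theta$. The matrix $\Omega(v\partial_3)$ is $i$ times a real symmetric matrix of trace $1$. It is constant along $\partial_3$, because $p_3=S_3=v_3=f_3=0$.

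Normalize $\theta$ to vanish at some point, and let $z$ lie on the surface $\theta=0$. Along the integral curve of $v\partial_3$ through $z$, the frame is $e^{i\theta A(z)}e_j(z)$, where $A(z)$ is a symmetric operator on $\Pi_0$. The space $e^{i\theta A(z)}\Pi_0=\Pi_\theta$ does not depend on $z$. Differentiating at $\theta=0$, we see that $i(A(z)-A(z'))$ maps $\Pi_0$ into $\Pi_0\cap i\Pi_0=0$. So $A$ is constant. As $F=re_0$ and $r_3=0$, $L$ is locally swept out by a surface in $\Pi_0$ under $e^{isA}$. Put $\p=\R A$.

\emph{The case $b\ne0$.} The constraint gives $Y=0$. By \eqref{dS}--\eqref{real2}, the derivatives of $b$, $P$, $R$ and $v$ along $\partial_2$ and $\partial_3$ vanish. So all coefficients of $\Omega$ in the basis $\si^j$ are functions of $f$.

Fix a point $o$. Let $iB'$ and $iB''$ be the operators whose matrices in the frame at $o$ are $\Omega(\partial_2)$ and $\Omega(\partial_3)$. On the level surface of $f$ through $o$, the forms $\si^2$ and $\si^3$ are closed. Hence $B'$ and $B''$ commute. If $\p$ is their span, the frames along that surface are $e^{iB}e_j(o)$ with $B\in\p$. The frame satisfies the same linear differential equation along all integral curves of $\partial_1$. So $L$ is locally swept out, under $e^{i\p}$, by the integral curve through $o$.

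In the basis $e_0,e_1,ie_2$, the matrix of $\Omega(\partial_1)$ is real, and those of $\Omega(\partial_2)$ and $\Omega(\partial_3)$ are purely imaginary. Thus the curve lies in the real span $\Pi_0$ of this basis at $o$, and $\p$ consists of symmetric operators on $\Pi_0$. Moreover,
\[
B'=\begin{pmatrix}0&0&-1\\0&b&-R\\-1&-R&-b\end{pmatrix},\qquad \tr B'=0,\quad\det B'=-b\ne0,\quad \tr B''=\frac1v\ne0 .
\]

In both cases a unitary transformation makes $\Pi_0=\R^3$ and $\p$ diagonal. For $B\in\p$ the field $iBF$ is tangent to $L$, so $BF$ is normal, and
\[
\tr B=d\theta(iBF)=-\ip{H}{BF}=-\frac1{2c}\ip{F}{BF}.
\]
These are the equations of $Z_c$. Every solution $x\in\R^3$ satisfies $Bx\ne0$ for $B\in\p\setminus\{0\}$. This is clear if $\tr B\neq0$. If $\tr B=0$, it holds because $x\ne0$ and $B'$ is invertible. Thus $Z_c$ is closed, and case (ii) holds.

Now let $F$ be proper. Two connected, properly immersed analytic submanifolds that share an open piece have the same image. Indeed, the set of points of one whose germ is a germ of the other is open, and it is closed by properness and analyticity.

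In case (i), $L$ is compact. Let $M$ be the cone over a component of a level surface of $\theta$, and take $A=I/3$ and $u(0)=0$. Then $W=0$, so Theorem \ref{thm2} applies. The slice $V_c$ is compact and connected, and it shares an open piece with $L$.

In case (ii), the fields $iBF$ are tangent to all of $L$ by analyticity. They preserve $|F|$, so they are complete. Hence the closed set $F(L)$ is invariant under the closure $G$ of $e^{i\p}$. A Lagrangian cannot lie in a complex hyperplane, so $F(L)$ contains an open piece of $Z_c$ on which no coordinate vanishes. The $G$-orbit of this piece has dimension $\dim G+3-\dim\p$. Therefore $\dim G=\dim\p$, and $G=e^{i\p}$ is a torus to which Theorem \ref{thm1} applies. Since $Z_c$ is closed, $L_c$ is properly immersed. It shares an open piece with $L$, and Theorem \ref{thm3} follows.

\begin{rem}
The symmetry found in Theorem \ref{thm3} depends on self-similarity. Consider the proper embeddings of $\R^3$ given by
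\[
F_t(x)=\big(x_1e^{i(x_2^2-x_3^2)/2},\ x_2e^{i(t+x_1^2/2)},\ x_3e^{-i(t+x_1^2/2)}\big).
\]
They are Lagrangian with $\theta=\frac12(x_2^2-x_3^2)$. Their volume element is $\delta\,dx$ with $\delta=1+x_1^2(x_2^2+x_3^2)$, and $\delta\nabla\theta=(0,x_2,-x_3)$. So $\Delta\theta=0$. The velocity is $\frac12JD(|z_2|^2-|z_3|^2)$, whose normal part is $J\nabla\theta$. This is therefore a smooth eternal flow of Hamiltonian stationary Lagrangians. Since $\nabla\theta$ vanishes on the $x_1$-axis, no group $e^{isA}$ with $\tr A\ne0$ preserves it.
\end{rem}

\end{document}
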